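\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Q}{\mathcal{Q}^1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dC}{d_{\mathcal{C}}}
\DeclareMathOperator{\Ext}{Ext}

\title{Inner functions on Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the boundary values of bounded holomorphic functions on Teichm\"uller space.
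We construct a holomorphic function whose restriction to every Teichm\"uller disc is a
non-constant inner function. More generally, any positive continuous function on the Thurston
boundary is the boundary modulus of one bounded holomorphic function, almost everywhere on each
Teichm\"uller disc. The functions are series in the multipliers of simple closed curves in
quasi-Fuchsian groups. We also deduce, from a recent counterexample on the polydisc, that the corona
theorem fails on every finite type Teichm\"uller space of dimension at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and let $\T$ be its Teichm\"uller
space. We assume that its complex dimension $\xi=3g-3+n$ is at least $2$.

Liu and Su \cite{LS} proved that extremal length functions are plurisubharmonic, and recovered from
this the theorem that $\T$ is a Stein manifold. Miyachi \cite{Mi1} proved that they are even
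log-plurisubharmonic. The Stein property supplies many holomorphic functions, but it gives no control
on their size or on their behaviour at infinity. In this paper we construct bounded holomorphic
functions with prescribed modulus at infinity.

\subsection{Motivation and main results}
Extremal length is the basis of a function theory on $\T$ developed by Miyachi. In this theory the
space $\PMF$ of projective measured foliations replaces the unit circle, the Thurston measure replaces
arc length, and a power of a ratio of extremal lengths is the Poisson kernel. A bounded holomorphic
function has limits along almost every Teichm\"uller ray, it is the Poisson integral of these limits,
and it satisfies an F.~and M.~Riesz theorem \cite{Mi2,Mi3}. Which boundary functions occur is one of
the problems listed in \cite{Mi4}. The first test is the \emph{inner function problem}: can a
non-constant bounded holomorphic function have boundary values of modulus one almost everywhere?
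To our knowledge, no such function was known for any $\xi\ge 2$.

Let $\Q$ be the space of marked quadratic differentials of unit area. Each $q\in\Q$ generates a
Teichm\"uller disc $\iota_q:\D\to\T$. We write its radii as
$$X_q(\theta,t)=\iota_q(e^{2\pi i\theta}\tanh t),\qquad \theta\in[0,1],\ t\geq 0,$$
and denote by $F_q(\theta)$ the vertical foliation of the ray $X_q(\theta,\cdot)$.
Let $A$ be the algebra of holomorphic functions on $\T$ that extend continuously to a fixed Bers
compactification. Our main result is:

\begin{theorem}\label{thm:main}
Let $\varphi:\PMF\to(0,\infty)$ be bounded and lower semicontinuous. There is a holomorphic function
$f$ on $\T$, with $|f|\le\sup\varphi$, such that for \textbf{every} $q\in\Q$,
$$\lim_{t\to\infty}|f(X_q(\theta,t))|=\varphi(F_q(\theta))\qquad\text{for almost every }\theta .$$
Moreover, given $f_0\in A$ with $\sup|f_0|<\min\varphi$, a compact set $E\subset\T$ and $\eta>0$,
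we can arrange that $|f-f_0|\le\eta$ on $E$.
\end{theorem}

There is no exceptional set of discs. The same function works for all base points, all strata and all
orbit closures. The case $\varphi=1$ solves the inner function problem:

\begin{theorem}\label{thm:inner}
There is a holomorphic function $f:\T\to\D$ whose restriction to every Teichm\"uller disc is a
non-constant inner function. From any base point, its radial limits have modulus one almost everywhere
for the Thurston measure.
\end{theorem}

Markovi\'c \cite{Ma} showed that, for closed surfaces, there are Teichm\"uller discs on which no
holomorphic function $\T\to\D$ restricts to an automorphism of $\D$. Theorem \ref{thm:inner} says that
this obstruction disappears for inner functions, and that one function then serves for all discs.

We also treat a second classical question on the algebra $H^\infty(\T)$.

\begin{theorem}\label{thm:corona}
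There are $f_1,f_2\in H^\infty(\T)$ with $\inf(|f_1|+|f_2|)>0$ such that $f_1g_1+f_2g_2=1$ has no
solution $g_1,g_2\in H^\infty(\T)$.
\end{theorem}

By Carleson's theorem \cite{Ca}, the corona theorem thus holds on a finite type Teichm\"uller space of
positive dimension exactly when that dimension is one. Theorem \ref{thm:corona} is a short deduction
from the polydisc counterexample in the preprint of Pan, Wang and Yu \cite{PWY}, and it depends on
that preprint. Theorems \ref{thm:main} and \ref{thm:inner} do not.

\subsection{Remark}
Inner functions on the ball were constructed by Aleksandrov \cite{Al1} and by L{\o}w \cite{Lo},
following work of Hakim and Sibony \cite{HS}. Dupain \cite{Du} obtained inner functions on the ball
whose slices through the centre are also inner. From this literature we borrow the scheme of raising an
$L^2$ norm by successive corrections under a pointwise bound \cite{Al2,Ru}. The corrections play the
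role of the polynomials of Ryll and Wojtaszczyk \cite{RW}, and are likewise found by averaging.

The classical corrections come from homogeneous polynomials or from the support functions of a strictly
convex boundary. Neither is available here; for instance, no bounded realization of the Teichm\"uller
space of a closed surface has a locally strictly convex boundary point \cite{GS}. We use instead the
multipliers $m_\gamma$ of simple closed curves in a Bers slice. The main geometric point is that
$m_\gamma$ is localized: for suitable $\gamma$, it is exponentially small at $X$ unless the geodesic
from the base point to $X$ passes near a surface on which $\gamma$ is short. To treat all discs at once
we combine this with quantitative recurrence and a concentration inequality.

Theorem \ref{thm:main} concerns only the modulus. It does not characterize the boundary functions
themselves, so it answers the problem in \cite{Mi4} only in part.

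\subsection{Organization of the paper}
The results we quote are collected in \S\ref{sec:pre}. In \S\ref{sec:rec} we show that most radii of
any Teichm\"uller disc spend a definite time in the thick part, near both of their ends. Sums of
multipliers are estimated in \S\ref{sec:sums}. Theorem \ref{thm:main} is proved in \S\ref{sec:proof},
and Theorems \ref{thm:inner} and \ref{thm:corona} in \S\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

A \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves. We identify
measured foliations with measured laminations. We fix a base point $o\in\T$.

\subsection{Extremal length and Teichm\"uller discs}
Let $d=\frac12\log K$ be the Teichm\"uller distance, and $[X,Y]$ the geodesic from $X$ to $Y$.
The disc $\iota_q(\zeta)$ is given by the Beltrami differentials $\zeta\bar q/|q|$. It is holomorphic,
and isometric for the metric of curvature $-4$ on $\D$. In particular
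\begin{equation}\label{eq:circle}
\sinh d\big(X_q(\theta,R),X_q(\theta',R)\big)=\sinh(2R)\,|\sin\pi(\theta-\theta')|.
\end{equation}
By the Schwarz lemma, a bounded holomorphic function $u$ is $2\sup|u|$-Lipschitz for $d$.

The foliation $F_q(\theta)$ is the vertical foliation of $e^{-2\pi i\theta}q$. Its extremal length at
$X_q(\theta,t)$ is $e^{-2t}$. We write $\Ext_X$ and $\ell_X$ for extremal and hyperbolic length on $X$.
We use the standard inequalities
\begin{equation}\label{eq:ineq}
i(F,G)^2\le\Ext_X(F)\Ext_X(G),\quad
\Ext_X(\gamma)\le\tfrac12\ell_X(\gamma)e^{\ell_X(\gamma)/2},\quad
\ell_X\le e^{2d(X,Y)}\ell_Y .
\end{equation}
For the first two see \cite{GM} and \cite{Mk2}; the third is Wolpert's inequality.

For each $X$ choose a shortest curve $\gamma_X$. Then $\ell_X(\gamma_X)\le\ell_0$, where $\ell_0$
depends only on $S$. We call $X$ \emph{$\epsilon$-thick} if $\ell_X(\gamma_X)\ge\epsilon$. This is a
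closed condition, and the mapping class group acts cocompactly on the $\epsilon$-thick part.

We call $F\in\MF$ \emph{uniquely ergodic} if $i(F,G)=0$ only when $G$ is a multiple of $F$. Such an $F$
is minimal and filling. By Masur's criterion \cite{Mas}, a ray that is $\epsilon$-thick at arbitrarily
large times has a uniquely ergodic vertical foliation.

For a continuous function $u$ on $\T$ we put
$$I_q^R(u)=\int_0^1|u(X_q(\theta,R))|^2\,d\theta .$$
If $u$ is holomorphic, then $I_q^R(u)$ is non-decreasing in $R$.

\subsection{The Bers compactification and multipliers}
We identify $\T$ with the Bers slice based at $o$ and denote its compact closure by $\Tb$ \cite{Be}.
Thus $A$ consists of the continuous functions on $\Tb$ that are holomorphic on $\T$.
A point $z\in\Tb$ gives a discrete faithful representation
$\rho_z:\pi_1(S)\to\mathrm{PSL}_2(\mathbb C)$. For $X\in\T$, the representation $\rho_X$ is
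quasi-Fuchsian with end invariants $o$ and $X$.

Let $L_z(\gamma)$ be the translation length of $\rho_z(\gamma)$. Bers' inequality \cite{Be} states that
\begin{equation}\label{eq:bers}
L_X(\gamma)\le2\ell_X(\gamma),\qquad X\in\T.
\end{equation}

\begin{definition}
The \emph{multiplier} $m_\gamma(z)$ of a curve $\gamma$ is the root $m$ of
$m+m^{-1}+2=\operatorname{tr}^2\rho_z(\gamma)$ with $|m|\le1$.
\end{definition}

The squared trace avoids $[0,4)$ on $\Tb$ and avoids $[0,4]$ on $\T$. Hence
$$m_\gamma\in A,\qquad |m_\gamma(z)|=e^{-L_z(\gamma)}.$$

By Brock \cite{Br}, $L$ extends to a continuous function on $\Tb\times\MF$, homogeneous in the second
variable. It vanishes at $(z,F)$ exactly when no component of $F$ is realizable for $\rho_z$.
Together with the Ending Lamination Theorem \cite{BCM}, this gives the following fact (see also
\cite[\S2]{Mi2}). \emph{If $F$ is uniquely ergodic, there is exactly one point $\Xi(F)\in\Tb$ with
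$L_{\Xi(F)}(F)=0$, and $L_{\Xi(F)}$ vanishes only on the multiples of $F$.}

\begin{lemma}\label{lem:limit}
Let $q_k\to q$ in $\Q$, and suppose that the vertical foliation $F$ of $q$ is uniquely ergodic.
Let $t_k\to\infty$ and $Y_k=X_{q_k}(0,t_k)$. If $z_k\in\Tb$ and $L_{z_k}(\gamma_{Y_k})$ is bounded,
then $z_k\to\Xi(F)$. In particular $Y_k\to\Xi(F)$.
\end{lemma}

\begin{proof}
Write $\gamma_k=\gamma_{Y_k}$ and $F_k=F_{q_k}(0)$, so that $F_k\to F$. By \eqref{eq:ineq},
$$i(\gamma_k,F_k)^2\le\Ext_{Y_k}(\gamma_k)\,e^{-2t_k}\longrightarrow0 .$$
As $F$ is filling, no curve occurs infinitely often among the $\gamma_k$. Hence
$\ell_o(\gamma_k)\to\infty$. Pass to any subsequence along which $z_k\to z$ and
$\gamma_k/\ell_o(\gamma_k)\to G\neq0$. Then $i(G,F)=0$, so $G$ is a multiple of $F$. Moreover
$L_z(G)=\lim L_{z_k}(\gamma_k)/\ell_o(\gamma_k)=0$. Thus $z=\Xi(F)$. The last assertion follows from
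\eqref{eq:bers}.
\end{proof}

\subsection{The curve graph}
Let $\dC$ be the distance in the curve graph, and put $\dC(X,Y)=\dC(\gamma_X,\gamma_Y)$.
We need five known results. Their constants depend only on $S$ and on the parameters named.

\begin{enumerate}
\item[(G1)] (Masur--Minsky \cite{MM}.) We have $\dC(\alpha,\beta)\le2i(\alpha,\beta)+1$. The map
$X\mapsto\gamma_X$ is coarsely Lipschitz. It sends $[X,Y]$ to a set at bounded Hausdorff distance from
any geodesic joining $\gamma_X$ to $\gamma_Y$.

\item[(G2)] (Brock--Bromberg--Canary--Minsky \cite[Theorem 1.2]{BBCM}.) For each $\Lambda$, every curve
$\gamma$ with $L_X(\gamma)\le\Lambda$ lies at bounded distance from a geodesic joining $\gamma_o$ to
$\gamma_X$. The bound does not depend on $X\in\T$.

\item[(G3)] (Dowdall--Duchin--Masur \cite[Theorem A]{DDM}.) Given $\epsilon,\kappa>0$, there is $C$ with
the following property. If $J\subset[X,Y]$ is a segment of length at least $C$, and a proportion at
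least $\kappa$ of $J$ is $\epsilon$-thick, then for every $Z\in\T$ some point of $J$ is within
distance $C$ of $[X,Z]\cup[Y,Z]$.

\item[(G4)] (Definite progress \cite{DDM}.) Given $\epsilon,\kappa>0$, there is $C$ with the following
property. If $d(X,Y)\ge C$ and a proportion at least $\kappa$ of $[X,Y]$ is $\epsilon$-thick, then
$\dC(X,Y)\ge d(X,Y)/C$.

\item[(G5)] (Rafi \cite{Ra}.) If $X,X',Y$ are $\epsilon$-thick and $d(X,X')\le1$, then $[Y,X]$ and
$[Y,X']$, parametrized by arc length, stay at bounded distance from each other.
\end{enumerate}

\begin{lemma}\label{lem:short}
There is $C$ such that, for every $X\in\T$ and every curve $\gamma$, some $Z\in[o,X]$ satisfies
$\dC(\gamma,\gamma_Z)\le C(1+L_X(\gamma))$.
\end{lemma}

\begin{proof}
Take a pleated surface realizing $\gamma$ in the quasi-Fuchsian manifold of $\rho_X$, and let $P\in\T$
be its hyperbolic structure. Then $\ell_P(\gamma)=L_X(\gamma)$ and
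$L_X(\gamma_P)\le\ell_P(\gamma_P)\le\ell_0$. By the collar lemma, $i(\gamma,\gamma_P)$ is at most a
constant times $\ell_P(\gamma)$. Now apply (G2) to $\gamma_P$, and then (G1).
\end{proof}

\section{Recurrence along Teichm\"uller discs}\label{sec:rec}

The space $\Q$ is stratified by the orders of the zeros and by the orders at the punctures.
A \emph{block} is a compact subset of one stratum. Countably many blocks cover $\Q$.

\begin{definition}
Fix $\epsilon,T>0$ and let $R\ge T$. The pair $(q,\theta)$ is \emph{$R$-regular} if, for every
$u\in[T,R]$, the ray $X_q(\theta,\cdot)$ is $\epsilon$-thick for a total time at least $u/4$ in each of
the intervals $[0,u]$ and $[R-u,R]$.
\end{definition}

\begin{proposition}\label{pro:rec}
Let $\K$ be a block and $0<\delta<1$. There are $\epsilon,T>0$ such that, for all $q\in\K$ and all
$R\ge T$, the set of $\theta$ for which $(q,\theta)$ is not $R$-regular has measure at most $\delta$.
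\end{proposition}

The proof is a large deviation argument in the manner of Athreya \cite{At}. We include it because we
need the estimate at both ends of the segment, for every $R$.

\begin{proof}
Put
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
r_\alpha=\begin{pmatrix}\cos\alpha&\sin\alpha\\-\sin\alpha&\cos\alpha\end{pmatrix},\qquad
n_\sigma=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix}.$$
The radii of $\iota_q$ are the projections to $\T$ of the paths $a_tr_\alpha q$, $\alpha\in[0,\pi)$.
On the stratum of $\K$ there is a rotation invariant function $V\ge1$ with the following properties.
\begin{enumerate}
\item[(i)] $V$ is bounded on blocks, and each sublevel set of $V$ projects into some thick part.
\item[(ii)] $V(hx)/V(x)$ is bounded when $h$ ranges over a compact subset of $\mathrm{SL}_2(\mathbb R)$.
\item[(iii)] There is $b$ such that, for each $c>0$ and all sufficiently large $s$,
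$$\frac1\pi\int_0^\pi V(a_sr_\alpha x)\,d\alpha\le cV(x)+b\qquad\text{for all }x.$$
\end{enumerate}
For abelian differentials this is due to Eskin--Masur \cite{EM} and Athreya \cite{At}; we use the form
in \cite[Proposition 2.13]{EMM}, with empty invariant submanifold. For quadratic differentials, pull
back by a fixed finite cover ramified to order at least $3$ over each puncture, and then pass to the
orientation cover. All zeros and punctures lift to zeros. So a lower bound for the saddle connections
upstairs bounds from below the flat length, hence the extremal length, of every curve downstairs.
This gives (i), by \eqref{eq:ineq}.

For $\alpha\in[0,\pi/4]$ and $t\ge0$ we have $a_tr_\alpha=h\,a_tn_{\tan\alpha}$, with $h$ in a fixed
compact set. After replacing $\K$ by four of its rotations, it therefore suffices to prove the
proposition for the paths $a_tn_\sigma q$, with $\sigma$ uniformly distributed in $[0,1)$.

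Let $s$ be large, with $M=e^{2s}$ an integer. Put $\sigma_k=\lfloor M^k\sigma\rfloor/M^k$ and
$x_k=a_{ks}n_{\sigma_k}q$. Then
$$a_{ks}n_\sigma q=n_{\sigma'}x_k,\qquad \sigma'=M^k(\sigma-\sigma_k),$$
and $\sigma'$ is uniform in $[0,1)$ and independent of $\sigma_k$. In particular $x_{k+1}$ differs from
$a_sn_{\sigma'}x_k$ by a bounded matrix. By (ii) and (iii),
$$\E[V(x_{k+1})\mid\sigma_k]\le c_1V(x_k)+b_1,$$
where $b_1$ is independent of $s$, and $c_1>0$ is as small as we wish if $s$ is large. Fix $s$ and $c_1$
so that $2c_1(1+b_1)\le1/4$. Then $\E V(x_k)\le B:=\sup_\K V+2b_1$ for all $k$.

Call $k$ \emph{high} if $V(x_k)>b_1/c_1$. Let $w_k=1/(2c_1)$ if $k$ is high, and $w_k=1/(1+b_1)$
otherwise. In both cases $\E[w_kV(x_{k+1})\mid\sigma_k]\le V(x_k)$. Since $V\ge1$, it follows that
$$\E[w_kw_{k+1}\cdots w_{k+m-1}]\le B .$$
If at least half of these $m$ indices are high, the product is at least $2^m$. This event therefore has
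probability at most $B2^{-m}$.

Let $p=\lfloor R/s\rfloor$. Outside a set of probability $4B2^{-m_0}$, fewer than half of the indices
are high in each of the ranges $[0,m)$ and $[p-m,p)$, for every $m$ with $m_0\le m\le p$. If $k$ is not
high, then by (i) the path is $\epsilon$-thick throughout $[ks,(k+1)s]$, for a fixed $\epsilon>0$. So
for $(m_0+4)s\le u\le R$, the thick time in each of $[0,u]$ and $[R-u,R]$ is at least
$(u-2s)/2\ge u/4$. Take $m_0$ large and $T=(m_0+4)s$.
\end{proof}

Letting $R\to\infty$ and then $\delta\to0$, we see that almost every radius of each disc returns to some
thick part at arbitrarily large times. By Lemma \ref{lem:limit}, for every $q$ and almost every $\theta$,
\begin{equation}\label{eq:radial}
F_q(\theta)\text{ is uniquely ergodic, and }\ X_q(\theta,t)\to\Xi(F_q(\theta))\ \text{ as }t\to\infty .
\end{equation}

\section{Sums of multipliers}\label{sec:sums}

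In this section we fix a block $\K$, a number $0<\delta<1$, and $\epsilon,T$ as in Proposition
\ref{pro:rec}. Constants may depend on these data, but not on $R$. Choose $D$ such that the surfaces
underlying $\K$ are within distance $D$ of $o$. For $R\ge T$ put
$$\G_R=\{X_q(\theta,R):\ q\in\K,\ (q,\theta)\text{ is $R$-regular}\}.$$
Each $Y\in\G_R$ satisfies $|d(o,Y)-R|\le D$. It is within distance $T$ of an $\epsilon$-thick point, so
all the sets $\G_R$ lie in one thick part.

\subsection{Localization of a multiplier}
For $X\in\T$, let $X^R$ be the point of $[o,X]$ at distance $\min\{R,d(o,X)\}$ from $o$.
The next estimate holds for all $X$, however thin the geodesic $[o,X]$ may be.

\begin{proposition}\label{pro:key}
There is $C$ such that, for all $R\ge T$, $Y\in\G_R$ and $X\in\T$,
$$d(Y,X^R)\le C\,(1+L_X(\gamma_Y)).$$
\end{proposition}

\begin{proof}
Let $Y=X_q(\theta,R)$ with $(q,\theta)$ $R$-regular. Join the surface underlying $q$ to $o$ by a bounded
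number of steps of length at most $1$, and apply (G5) to each step. We find $\epsilon_1>0$ such that,
\begin{equation}\label{eq:thick}
\text{for }T\le u\le R-D,\ \text{ a quarter or more of the first $u$ units of $[Y,o]$ is
$\epsilon_1$-thick.}
\end{equation}
By Lemma \ref{lem:short} there is $Z\in[o,X]$ with
$$\Delta:=\dC(Y,Z)\le C(1+L_X(\gamma_Y)).$$
Let $u=C_1(1+\Delta)$, where $C_1\ge T$ is a large constant. We claim that
\begin{equation}\label{eq:near}
d(Y,[o,X])\le8u+C .
\end{equation}
If $8u>R-D$, this is clear, because $d(Y,o)\le R+D$. Otherwise, let $J$ be the set of points of $[Y,o]$
whose distance from $Y$ lies in $[u,8u]$. By \eqref{eq:thick}, at least $2u-u=u$ units of $J$ are
$\epsilon_1$-thick. This is a proportion at least $1/7$. By (G3), some $W\in J$ is at bounded distance
from $[o,Z]\cup[Y,Z]$.

Suppose that $W$ is at bounded distance from $[Y,Z]$. Then (G1) gives $\dC(W,Y)\le\Delta+C$. On the
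other hand, \eqref{eq:thick} and (G4) give $\dC(W,Y)\ge u/C$. The constants here do not depend on $C_1$,
so these inequalities are incompatible when $C_1$ is large. Hence $W$ is at bounded distance from
$[o,Z]\subset[o,X]$, and \eqref{eq:near} follows.

Finally, let $Z'\in[o,X]$ be closest to $Y$. Then
$$d(Z',X^R)\le|d(o,Z')-R|\le d(Y,Z')+D .$$
Thus $d(Y,X^R)\le2d(Y,[o,X])+D$, which proves the proposition.
\end{proof}

\subsection{Three estimates}
Let $\Y_R$ be a maximal $1$-separated subset of $\G_R$. It is finite, and every point of $\G_R$ is within
distance $1$ of it.

\begin{proposition}\label{pro:sums}
There are an integer $N\ge2$ and constants $C_0,C,c>0$ such that the following statements hold.
\begin{enumerate}
\item[(a)] For all $R\ge T$ and $z\in\Tb$,
$$\sum_{Y\in\Y_R}e^{-(N-1)L_z(\gamma_Y)}\le C_0 .$$
\item[(b)] For all $R\ge T$, $Y\in\Y_R$ and $q\in\K$,
$$\int_0^1|m_{\gamma_Y}(X_q(\theta,R))|^N\,d\theta\le Ce^{-cR}.$$
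\item[(c)] For each fixed $\Lambda$, the diameter in $\Tb$ of the set
$$W_Y(\Lambda)=\{z\in\Tb:\ L_z(\gamma_Y)\le\Lambda\}$$
tends to $0$ as $R\to\infty$, uniformly in $Y\in\Y_R$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The number of mapping classes that move $o$ by at most $r$ is at most $Ce^{Cr}$. Indeed, such a class
is determined, up to bounded ambiguity, by the images of a fixed finite filling set of curves. These
images have length $O(e^{2r})$ on $o$, and the number of curves of length at most $\ell$ grows
polynomially in $\ell$. By cocompactness, a $1$-separated subset of a fixed thick part that has diameter
at most $r$ therefore has at most $Ce^{Cr}$ elements.

By Proposition \ref{pro:key}, for $X\in\T$ and $k\geq0$ we get
$$\#\{Y\in\Y_R:\ L_X(\gamma_Y)\le k\}\le Ce^{Ck}.$$
This gives (a) on $\T$ when $N$ is large. The sum is finite, so the bound extends to $\Tb$ by continuity.

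(b) For $X=X_q(\theta,R)$ we have $d(X,X^R)\le D$. By Proposition \ref{pro:key}, the integrand is at most
$Ce^{-cR}$ unless $d(X,Y)\le R/2$. Two points of the circle with the latter property are at distance at
most $R$. By \eqref{eq:circle}, the corresponding $\theta$ form a set of measure $O(e^{-R})$.

(c) Let $R_k\to\infty$, let $Y_k=X_{q_k}(\theta_k,R_k)$ with $q_k\in\K$ and $(q_k,\theta_k)$
$R_k$-regular, and let $z_k,z_k'\in W_{Y_k}(\Lambda)$. Pass to a subsequence along which
$e^{-2\pi i\theta_k}q_k$ converges. The $\epsilon$-thick part is closed, so the limit ray is
$\epsilon$-thick for a time at least $u/4$ in $[0,u]$, for every $u\ge T$. By Masur's criterion its
vertical foliation $F$ is uniquely ergodic. By Lemma \ref{lem:limit}, both $z_k$ and $z_k'$ converge to
$\Xi(F)$. This proves (c).
\end{proof}

We also need to know that there are only exponentially many essentially different circles of radius $R$.

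\begin{lemma}\label{lem:net}
There is a subset $\mathcal N_R\subset\K$, with at most $Ce^{CR}$ elements, such that for each $q\in\K$
some $q'\in\mathcal N_R$ satisfies
$$d\big(X_q(\theta,R),X_{q'}(\theta,R)\big)\le e^{-R}\qquad\text{for all }\theta.$$
\end{lemma}

\begin{proof}
Cover $\K$ by finitely many compact sets, each lying in a period chart whose members share a
triangulation by saddle connections. Suppose that $q,q'$ lie in one of these sets and that their periods
differ by at most $\beta$. The piecewise affine map from $q$ to $q'$ has derivative
$\mathrm{Id}+O(\beta)$ in flat coordinates. Applying $a_Rr_\alpha$ to both surfaces conjugates this
derivative, which becomes $\mathrm{Id}+O(e^{2R}\beta)$. It suffices to take a $\beta$-net in each set,
with $\beta$ a small multiple of $e^{-3R}$.
\end{proof}

\section{Construction of inner functions}\label{sec:proof}

\subsection{An outline of the argument}
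Suppose that $f\in A$ stays below the desired modulus by a positive amount $\psi$. We add to $f$ a sum
$$h=\sum_{Y\in\Y_R}\pm\,c_Y\,m_{\gamma_Y}^N,$$
where $c_Y$ is comparable to the value of $\psi$ near $Y$. Proposition \ref{pro:sums} gives $|h|\le\psi$
for every choice of signs. For random signs, the expected mean square of $f+h$ on a circle of radius $R$
exceeds that of $f$ by a fixed fraction of the mean square of $\psi$, up to a small error. Each sign has
an exponentially small influence on this mean square, so the probability of failure on one circle is
doubly exponentially small in $R$. By Lemma \ref{lem:net}, one choice of signs then works for all discs
of a block. We repeat this step, returning to each block infinitely often.

\subsection{The basic step}
We write $\|\cdot\|$ for the supremum norm on $\Tb$, and $x_+=\max\{x,0\}$.

\begin{proposition}\label{pro:step}
Let $\K$ be a block and $0<\delta<1$. There is $\tau=\tau(\K,\delta)>0$ with the following property.
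Let $f\in A$, let $\psi$ be a positive continuous function on $\Tb$, let $E\subset\T$ be compact, and let
$\eta>0$. For every sufficiently large $R$ there is $h\in A$ such that $|h|\le\psi$ on $\Tb$,
$|h|\le\eta$ on $E$, and
\begin{equation}\label{eq:gain}
I_q^R(f+h)\ \ge\ I_q^R(f)+\tau\big(I_q^R(\psi)-\delta\|\psi\|^2\big)_+-\eta
\qquad\text{for all }q\in\K .
\end{equation}
\end{proposition}

\begin{proof}
Decrease $\psi$ on a compact subset of $\T$, keeping it positive and continuous, so that $\psi\le\eta$ on
$E$. This does not change $I_q^R(\psi)$ for $q\in\K$ and large $R$, and it does not increase $\|\psi\|$.
So we may disregard $E$. Below, $o(1)$ denotes a quantity that tends to $0$ as $R\to\infty$, uniformly in
$q\in\K$ and in the signs.

\medskip\noindent\emph{The pointwise bound.}
Take $N$ and $C_0$ from Proposition \ref{pro:sums}, and put $\Lambda_0=2e^2\ell_0$. Choose
$\Lambda\ge\Lambda_0$ with $C_0e^{-\Lambda}\|\psi\|\le\min\psi$. For $Y\in\Y_R$ put
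$$b_Y=m_{\gamma_Y}^N,\qquad c_Y=\min_{W_Y(\Lambda)}\psi .$$
The set $W_Y(\Lambda)$ contains $Y$, by \eqref{eq:bers}. For signs $s=(s_Y)\in\{\pm1\}^{\Y_R}$ define
$$h_s=\frac1{C_0+1}\sum_{Y\in\Y_R}s_Yc_Yb_Y\ \in A .$$
Fix $z\in\Tb$. If $L_z(\gamma_Y)\le\Lambda$, then $c_Y\le\psi(z)$. Otherwise
$$c_Y|b_Y(z)|\le\|\psi\|\,e^{-\Lambda}e^{-(N-1)L_z(\gamma_Y)} .$$
By Proposition \ref{pro:sums}(a), $\sum c_Y|b_Y(z)|\le C_0\psi(z)+\min\psi$. Hence $|h_s|\le\psi$ for
every $s$.

\medskip\noindent\emph{The expected gain.}
Choose the signs independently and uniformly, and put $Z_q(s)=I_q^R(f+h_s)$. Then
$$\E Z_q=I_q^R(f)+(C_0+1)^{-2}\sum_{Y\in\Y_R}c_Y^2\,I_q^R(b_Y).$$
Let $q\in\K$, suppose that $(q,\theta)$ is $R$-regular, and put $X=X_q(\theta,R)$. There is $Y\in\Y_R$
with $d(X,Y)\le1$. By \eqref{eq:ineq} and \eqref{eq:bers}, $L_X(\gamma_Y)\le\Lambda_0$. Therefore
$|b_Y(X)|\ge e^{-N\Lambda_0}$ and $X\in W_Y(\Lambda)$. By Proposition \ref{pro:sums}(c) and the uniform
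continuity of $\psi$, we have $c_Y\ge\psi(X)-o(1)$.

The remaining $\theta$ form a set of measure at most $\delta$. We conclude that
\begin{equation}\label{eq:mean}
\E Z_q\ge I_q^R(f)+\tau\big(I_q^R(\psi)-\delta\|\psi\|^2\big)_+-o(1),
\qquad \tau=\frac{e^{-2N\Lambda_0}}{(C_0+1)^2}.
\end{equation}
Note that $\tau$ does not depend on $f$, $\psi$ or $\Lambda$.

\medskip\noindent\emph{The choice of signs.}
Put $v_Y=\int_0^1|b_Y(X_q(\theta,R))|\,d\theta$. Changing the sign $s_Y$ changes $Z_q$ by at most
$4(\|f\|+\|\psi\|)\|\psi\|\,v_Y$. By parts (a) and (b) of Proposition \ref{pro:sums},
$$\sum_Yv_Y^2\le\Big(\max_Yv_Y\Big)\sum_Yv_Y\le C_0Ce^{-cR}.$$
The bounded differences inequality \cite{McD} now gives
$$\mathbb P\big(Z_q<\E Z_q-\eta/2\big)\le\exp(-c'e^{cR}),$$
where $c'>0$ does not depend on $R$ or $q$. The set $\mathcal N_R$ of Lemma \ref{lem:net} has at most
$Ce^{CR}$ elements. So for large $R$ there is one $s$ with $Z_{q'}(s)\ge\E Z_{q'}-\eta/2$ for all
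$q'\in\mathcal N_R$. Put $h=h_s$.

The functions $f$ and $f+h$ are bounded and Lipschitz for $d$, with constants independent of $R$. The
function $\psi$ is uniformly continuous for $d$, since the Bers embedding is bounded and holomorphic.
Hence, when $q\in\K$ is replaced by the point $q'$ of Lemma \ref{lem:net}, each of $I_q^R(f+h)$,
$I_q^R(f)$ and $I_q^R(\psi)$ changes by $o(1)$. Together with \eqref{eq:mean}, this gives
\eqref{eq:gain} for large $R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If no $f_0$, $E$, $\eta$ are prescribed, take $f_0=0$, $E=\{o\}$ and $\eta=1$. Let $M=\sup\varphi$. We
first move $\varphi$ to the Bers compactification. Define
$$\Phi(z)=\min\{\varphi(G):\ [G]\in\PMF,\ L_z(G)=0\},\qquad z\in\Tb,$$
with $\Phi(z)=M$ if there is no such $G$. Since $L$ is continuous and $\PMF$ is compact, $\Phi$ is lower
semicontinuous. It satisfies $|f_0|<\Phi\le M$, and
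\begin{equation}\label{eq:Phi}
\Phi(\Xi(F))=\varphi(F)\qquad\text{for uniquely ergodic }F.
\end{equation}
By compactness we can choose continuous functions $|f_0|\le\Phi_0<\Phi_1<\cdots$ on $\Tb$ that increase
pointwise to $\Phi$.

Cover $\Q$ by blocks $\K_1,\K_2,\dots$. Choose a sequence $(k_j,\delta_j)_{j\geq1}$ of pairs $(k,1/p)$,
with integers $k\geq1$ and $p\ge2$, in which every such pair occurs infinitely often. Put
$\eta_j=2^{-j}\eta$ and $R_0=0$.

\medskip\noindent\emph{The construction.}
Suppose that we have $R_{j-1}$ and $f_{j-1}\in A$ with $|f_{j-1}|\le\Phi_{j-1}$. Let $E_j\subset\T$ be a
compact set containing $E$, the previous sets $E_i$, the ball of radius $j$ about $o$, and the points
$X_q(\theta,R_{j-1})$ for all $\theta$ and all $q\in\K_1\cup\dots\cup\K_j$. Apply Proposition
\ref{pro:step} to the pair $(\K_{k_j},\delta_j)$ and the data
$$f_{j-1},\qquad\psi_j=\Phi_j-|f_{j-1}|,\qquad E_j,\qquad\eta_j .$$
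We obtain $R_j\ge\max\{R_{j-1},j\}$ and $h_j\in A$. Put $f_j=f_{j-1}+h_j$. Then $|f_j|\le\Phi_j$.

The sequence $f_j$ converges locally uniformly on $\T$ to a holomorphic function $f$. It satisfies
$|f|\le M$ on $\T$ and $|f-f_0|\le\eta$ on $E$.

Fix $q\in\Q$, say $q\in\K_k$. By Fatou's theorem, $f\circ\iota_q$ has a radial limit $f^*(\theta)$ for
almost every $\theta$. Write $\varphi_q(\theta)=\varphi(F_q(\theta))$. We must show that
$|f^*|=\varphi_q$ almost everywhere.

\medskip\noindent\emph{The upper bound.}
By \eqref{eq:radial} and \eqref{eq:Phi}, the radial limits of $|f_j\circ\iota_q|$ are at most
$\varphi_q$ almost everywhere. Hence $|f_j\circ\iota_q|$ is bounded by the Poisson integral of
$\varphi_q$. The same is then true of $|f\circ\iota_q|$, so
\begin{equation}\label{eq:upper}
|f^*|\le\varphi_q\qquad\text{almost everywhere.}
\end{equation}

\medskip\noindent\emph{The lower bound.}
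Put $y_j=I_q^{R_j}(f_j)\le M^2$. For $j\ge k$, the circle of radius $R_{j-1}$ lies in $E_j$. Monotonicity
of the means gives
$$y_j\ge I_q^{R_{j-1}}(f_j)\ge y_{j-1}-2M\eta_j .$$
As $\sum\eta_j<\infty$, the sequence $y_j$ has a limit $y$. On the circle of radius $R_j$ we have
$|f-f_j|\le\eta_j$, for $j\ge k$. By dominated convergence,
\begin{equation}\label{eq:y}
y=\lim_jI_q^{R_j}(f)=\int_0^1|f^*|^2\,d\theta .
\end{equation}

Fix $\delta=1/p$, let $\tau=\tau(\K_k,\delta)$, and let $j$ run through the indices with
$(k_j,\delta_j)=(k,\delta)$. By \eqref{eq:gain},
\begin{equation}\label{eq:yj}
y_j\ge I_q^{R_j}(f_{j-1})+\tau\big(I_q^{R_j}(\psi_j)-\delta M^2\big)_+-\eta_j .
\end{equation}
Since $I_q^{R_j}(f_{j-1})\ge y_{j-1}$ and $y_j-y_{j-1}\to0$, we obtain
$$\limsup I_q^{R_j}(\psi_j)\le\delta M^2$$
along these indices. Now $|f_{j-1}|=\Phi_j-\psi_j$. So \eqref{eq:yj} and the triangle inequality in $L^2$
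give
$$\sqrt y\ \ge\ \liminf_j\sqrt{I_q^{R_j}(\Phi_j)}-M\sqrt\delta .$$
For each fixed $i$, we have $\Phi_j\ge\Phi_i$ when $j\geq i$, and by \eqref{eq:radial}
$$\lim_jI_q^{R_j}(\Phi_i)=\int_0^1\Phi_i\big(\Xi(F_q(\theta))\big)^2\,d\theta .$$
Let $i\to\infty$, using \eqref{eq:Phi}, and then let $\delta\to0$. We get
$y\ge\int_0^1\varphi_q^2\,d\theta$. With \eqref{eq:upper} and \eqref{eq:y}, this forces
$|f^*|=\varphi_q$ almost everywhere. As $q$ was arbitrary, the theorem is proved. \qed

\section{Some applications}\label{sec:app}

\subsection{Inner functions and the Thurston measure}
For $X\in\T$ and $F\in\PMF$, let $r_{X,F}$ be the Teichm\"uller ray from $X$ with vertical foliation
$F$.

\begin{corollary}\label{cor:thurston}
Let $\varphi$ and $f$ be as in Theorem \ref{thm:main}. For every $X\in\T$, the limit
$\lim_{t\to\infty}f(r_{X,F}(t))$ exists and has modulus $\varphi(F)$ for almost every $F$ with respect to
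the Thurston measure.
\end{corollary}

\begin{proof}
Normalize the Thurston measure by the unit ball of $\Ext_X$, and carry it to the unit sphere of quadratic
differentials on $X$ by the Hubbard--Masur correspondence. The resulting measure is invariant under
$q\mapsto e^{i\alpha}q$; see \cite[Corollary 5.9]{Dum} and \cite[\S3]{Mi2}. The set of $q$ for which the
conclusion fails is a Borel set, and it meets each circle in a null set. By Fubini's theorem it is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inner}]
Apply Theorem \ref{thm:main} with $\varphi=1$, $f_0=0$, $E=\{o\}$ and $\eta=1/2$. Then $|f(o)|<1$, so
$|f|<1$ on $\T$ by the maximum principle. On each Teichm\"uller disc the radial limits of $f$ have
modulus one almost everywhere. So the restriction is inner and non-constant. The last assertion is
Corollary \ref{cor:thurston}.
\end{proof}

\begin{corollary}
There is a positive pluriharmonic function on $\T$ that tends to $0$ along almost every radius of every
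Teichm\"uller disc. There is also a holomorphic function $\T\to\D\setminus\{0\}$ whose restriction to
every Teichm\"uller disc is a singular inner function.
\end{corollary}

\begin{proof}
Let $f$ be as in Theorem \ref{thm:inner}, and put $H=(1+f)/(1-f)$. On each disc, $f^*\ne1$ almost
everywhere, by the classical F.~and M.~Riesz theorem. So $\operatorname{Re}H$ and $e^{-H}$ have the
required properties.
\end{proof}

\subsection{The corona problem}
Let $\HH$ be the upper half-plane. We use two results.

\begin{enumerate}
\item[(C1)] (Maskit \cite{Mk1}, Kra \cite{Kr}.) Horocyclic coordinates for a pants decomposition identify
$\T$ with a domain $\Omega$ such that $(\HH+ic)^\xi\subset\Omega\subset\HH^\xi$ for some $c>0$.
\item[(C2)] (Pan--Wang--Yu \cite[Theorem 1.1]{PWY}.) For $\xi\ge2$ there are
$u_1,u_2\in H^\infty(\D^\xi)$ with $\inf(|u_1|+|u_2|)>0$ such that $1\notin
u_1H^\infty(\D^\xi)+u_2H^\infty(\D^\xi)$.
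\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:corona}]
We use the standard device of a Blaschke product with very sparse zeros. Put $t_k=2^{k^2}$ and
$$B(w)=\prod_{k\ge1}\frac{it_k-w}{it_k+w},\qquad \omega(w)=\frac{i-w}{i+w},\qquad w\in\HH .$$
We have $\sum_{k<j}t_k/t_j\to0$ and $\sum_{k>j}t_j/t_k\to0$. Hence $B(t_jw)\to\omega(w)$ locally
uniformly as $j\to\infty$ through odd integers. On $\Omega$ define
$$f_l(w_1,\dots,w_\xi)=u_l\big(B(w_1),\dots,B(w_\xi)\big),\qquad l=1,2 .$$
These functions are bounded, and $\inf(|f_1|+|f_2|)>0$.

Suppose that $f_1g_1+f_2g_2=1$ with $g_1,g_2\in H^\infty(\Omega)$. By (C1), the functions $g_l(t_jw)$ are
defined and uniformly bounded on the domains $(\HH+ic/t_j)^\xi$, which exhaust $\HH^\xi$. Along a
subsequence of odd $j$ they converge to $G_l\in H^\infty(\HH^\xi)$, and
$$\sum_{l=1}^2u_l\big(\omega(w_1),\dots,\omega(w_\xi)\big)\,G_l(w)=1 .$$
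Since $\omega:\HH\to\D$ is biholomorphic, this contradicts (C2).
\end{proof}

\end{document}
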